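\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jt}{\langle t\rangle}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Extension and density of global solutions]{Extension and density of global regular solutions for energy supercritical waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the defocusing wave equation with any energy supercritical odd power $p$, in any dimension $d\geq3$. We prove that Cauchy data on a compact set extend to the data of a smooth, forward global, scattering solution if and only if no singularity forms in their domain of determinacy. Any smooth compactly supported data can be given such a solution by a change in finitely many arbitrarily small balls, and the data with this property are dense in $H^s\times H^{s-1}$ for $s<\frac12-\frac1{p-1}$. In three dimensions we also obtain solutions on the whole time line, with density in $L^2\times H^{-1}$. The proof uses thin oscillating waves which sweep the solution out of a light cone. No symmetry or smallness is assumed.
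\end{abstract}

\maketitle

\section{Introduction}

This paper is about large smooth real-valued solutions of
\begin{equation}\label{wave}
\Box u+u^p=0,\qquad \Box=\partial_t^2-\Delta,\qquad (t,x)\in\R\times\R^d,
\end{equation}
under the standing assumption
\begin{equation}\label{super}
d\geq3,\qquad p\ \text{ is an odd integer},\qquad p>\frac{d+2}{d-2}.
\end{equation}
The last condition says that the conserved energy
$$
E(u)=\int_{\R^d}\Big(|\nabla_{t,x}u|^2+\frac{2}{p+1}u^{p+1}\Big)dx
$$
is supercritical. The model case is
\begin{equation}\label{model}
\partial_t^2u-\Delta u+u^7=0\quad\text{in}\quad\R\times\R^3.
\end{equation}
We write $u[t]=(u(t),\partial_tu(t))$, $\cH^s=H^s\times H^{s-1}$ and $\cD=C_c^\infty(\R^d)\times C_c^\infty(\R^d)$.

\begin{defi}\label{def}
Let $K\subset\R^d$ be compact, possibly empty.
\begin{itemize}
\item A {\it forward regular solution} is a smooth solution of \eqref{wave} on $[0,\infty)\times\R^d$ such that $u[0]\in\cD$ and $u\in L^{p-1}_tL^\infty_x\cap L^p_tL^{2p}_x$.
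\item A solution on $\R\times\R^d$ is an {\it entire regular solution} if $u(t,x)$ and $u(-t,x)$ are both forward regular.
\item The {\it domain of determinacy} of $K$ is $D(K)=\{(t,x):\overline B(x,|t|)\subset K\}$, and $D^+(K)=D(K)\cap\{t\geq0\}$.
\item We say that $\phi\in\cD$ is {\it regular on} $D(K)$ if \eqref{wave} has a smooth solution with data $\phi$ in a neighborhood of $D(K)$. Regularity on $D^+(K)$ is defined in the same way, with a neighborhood in $\{t\geq0\}$.
\end{itemize}
\end{defi}

Regular solutions scatter in $\dot H^k\times\dot H^{k-1}$ for every $k\geq1$ (see Section \ref{cauchy}).

We briefly review what is known. For $p\leq\frac{d+2}{d-2}$ the global theory goes back to \cite{GV,Gr,SS}. Above this exponent, the Cauchy problem is ill-posed below the scaling regularity \cite{Le,CCT,IMM}. Ibrahim, Majdoub and Masmoudi \cite{IMM} proved such results without using scaling invariance. Global regularity for arbitrary data is known for logarithmically supercritical equations in the radial case \cite{Ta1}, and it holds under an a priori bound on the critical norm \cite{KM,KV}. It fails in general. Blow-up was obtained for systems in \cite{Ta2}, for complex solutions in \cite{SWZ1,BC}, and recently for real solutions in \cite{CIP,SWZ2}. The result of \cite{CIP} covers $p=3$, $d\geq9$, as well as $p=5$, $d\geq7$ and $p=7$, $d\geq6$.

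It is therefore natural to ask how large the set of global solutions is, and what they can look like. Large global solutions were constructed in \cite{KS,BS,DWZ}. In these works the data have a special structure: they are nearly self-similar, outgoing, dispersed, or of short pulse type. In \cite{CH} the data are general, but $p$ must be close to $5$ depending on their size. We show that no local structure is needed. Every piece of a solution which is smooth on a closed backward cone belongs to a forward regular solution. Moreover the data of such solutions are dense in low regularity Sobolev spaces, even for the equations which are known to blow up.

In \cite{IMM}, a special choice of data and the finite speed of propagation reduce the equation to an ODE in a backward cone. We make a reduction of the same nature in a thin layer along a {\it forward} cone. In this layer we place an outgoing wave of large amplitude $A$, thickness $A^{1-p}$ and very high frequency. For the rest of the solution, this wave acts as a large mass carried by the cone. Whatever meets the layer is dragged outwards with it, and the solution behind it is small. Thus a singularity located inside the cone never forms. We use finitely many layers, each much stronger than the previous ones, to remove all possible singularities.

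Several ingredients are borrowed. Thin outgoing data come from the short pulse method \cite{Ch}, the weighted estimate on cones is of the type introduced in \cite{DR}, and the oscillating wave is built by nonlinear geometric optics \cite{JMR}. Passing through a very large auxiliary solution is in the spirit of Coron's return method \cite{Co}. In three dimensions we also use pointwise estimates in the style of John \cite{Jo}, and Gaussian data as in the random data theory \cite{BT}.

Section 2 contains the statements. Section 3 collects the linear estimates and three lemmas on thin layers. Forward solutions are constructed in Section 4, and entire solutions in Section 5.

We write $X\lesssim Y$ for $X\leq CY$, and $\jt=(1+t^2)^{1/2}$. The symbol $\partial$ stands for $\nabla_{t,x}$, and $\Box^{-1}F$ is the solution of $\Box u=F$ with $u[0]=0$.

\section{Main results}

\subsection{Forward solutions in any dimension}
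Set
$$
s_p=\frac12-\frac1{p-1}.
$$

\begin{thm}\label{T1}
Assume \eqref{super}. Let $K\subset\R^d$ be compact and $\phi\in\cD$. The following are equivalent.
\begin{enumerate}
\item[1)] $\phi$ is regular on $D^+(K)$.
\item[2)] There is a forward regular solution $u$ with $u[0]=\phi$ near $K$.
\end{enumerate}
When they hold, for any $s<s_p$ and $\delta>0$ we can choose $u$ so that
$$
\|u[0]-\phi\|_{\cH^s}\leq\delta,
$$
and so that $u[0]=\phi$ outside finitely many balls, disjoint from $K$, whose radii have sum at most $\delta$.
\end{thm}

For $K=\emptyset$ the first condition is void, so the conclusion holds for every $\phi\in\cD$. This gives the following.

\begin{cor}\label{dense}
Assume \eqref{super} and $s<s_p$. The data of forward regular solutions are dense in $H^s\times H^{s-1}$. For the model \eqref{model} this holds for all $s<1/3$.
\end{cor}

\begin{rem}
Condition 1) holds for every $\phi$ if $K$ is a small enough ball. It also holds if $\phi$ is constant near $K$, whatever the constant and the size of $K$, because the associated ODE is global. For the blow-up solutions of \cite{CIP}, it holds on every closed cone strictly below the singular point. So a regular solution can follow a blow-up profile for as many scales as we wish.
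\end{rem}

The construction also yields ill-posedness at every nonzero smooth datum. It differs from norm inflation at general data \cite{Xia}, since the solution is lost in the limit.

\begin{thm}\label{T2}
Assume \eqref{super}. Let $\phi\in\cD$ and $s<s_p$. There are forward regular solutions $u_k$ such that $u_k[0]\to\phi$ in $\cH^s$ and $u_k\to0$ in measure on compact subsets of $[0,\infty)\times\R^d$. In particular, if $\phi\neq0$, the solution map is discontinuous at $\phi$ in $\cH^s$, even for convergence in measure.
\end{thm}

\subsection{Entire solutions in three dimensions}
The waves used for Theorem \ref{T1} focus in the past, and we have no control there. For $d=3$ we replace them by random waves which never focus.

\begin{thm}\label{T3}
Let $d=3$ and let $p\geq7$ be odd. Let $K\subset\R^3$ be compact and $\phi\in\cD$. There is an entire regular solution $u$ with $u[0]=\phi$ near $K$ if and only if $\phi$ is regular on $D(K)$. In that case, for any $\delta>0$ we can choose $u$ so that
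$$
\sup_{t,x}\,\jt|u(t,x)|<\infty,\qquad \|u[0]-\phi\|_{L^2\times H^{-1}}\leq\delta,
$$
and so that $u[0]=\phi$ outside finitely many balls, disjoint from $K$, whose radii have sum at most $\delta$. In particular, the data of entire regular solutions are dense in $L^2\times H^{-1}$.
\end{thm}

\begin{rem}
The perturbations we add have very large energy. We do not prove density in the energy space, and we do not decide whether smooth solutions of \eqref{model} can blow up. Density in the energy space would need a different mechanism, because Theorem \ref{T2} is false there by the stability theorem of \cite{St}.
\end{rem}

The results are summarized in the following table.
\begin{center}
\small
\begin{tabular}{|c|c|c|c|}
\hline
Setting & Time interval & Data on $K$ extend iff & Density in\\
\hline
$d\geq3$ & $[0,\infty)$ & regular on $D^+(K)$ & $H^s\times H^{s-1}$, $s<s_p$\\
\hline
$d=3$ & $\R$ & regular on $D(K)$ & $L^2\times H^{-1}$\\
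\hline
\end{tabular}
\end{center}

\section{Background material}

\subsection{The Cauchy problem}\label{cauchy}
We use two standard facts about $\Box u+f(t,x,u)=h$, where $f$ is a polynomial in $u$ with smooth coefficients and no constant term, the data are in $\cD$, and $h$ is smooth and supported in some cone $\{|x|\leq t+R\}$ (see \cite{So}). First, smooth solutions are unique in backward cones. Second, a smooth solution on $[0,T)\times\R^d$, or on an exterior region $\{|x|\geq t+\rho,\ 0\leq t<T\}$, extends beyond $T$ if it is bounded. To construct a solution in such a region, it is therefore enough to bound a priori the smooth solutions defined for $t\leq T$.

We shall pass through solutions of the forced equation. A smooth function $u$ on $[0,\infty)\times\R^d$ is called {\it admissible} if $u[0]\in\cD$, if its {\it force} $h=\Box u+u^p$ has compact support, and if $u\in L^{p-1}_tL^\infty_x\cap L^p_tL^{2p}_x$. Forward regular solutions are the admissible functions with zero force. For them, the inequality
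\begin{equation}\label{moser}
\|u^p\|_{H^k}\lesssim\|u\|_{L^{2p}}^p+\|u\|_{L^\infty}^{p-1}\|\nabla^ku\|_{L^2}\qquad(k\geq1)
\end{equation}
and the energy estimate give $u^p\in L^1_tH^k_x$ for all $k$, by induction. This implies scattering.

\begin{lem}\label{small}
If $H$ is smooth, supported in a cone $\{|x|\leq t+R\}$, and $\|H\|_{L^1_tH^d_x}$ is small, then the solution of $\Box u+u^p=H$, $u[0]=0$, is forward global and
$$
\|u\|_{L^\infty_{t,x}}+\|u\|_{L^{p-1}_tL^\infty_x}+\|u\|_{L^p_tL^{2p}_x}\lesssim\|H\|_{L^1_tH^d_x}.
$$
\end{lem}

\begin{proof}
If $q,r\in[2,\infty]$ satisfy $\frac1q+\frac{d-1}{2r}<\frac{d-1}4$ and $f$ has frequencies of size $2^j$, the Strichartz estimate \cite{KT} reads
$$
\|e^{it|\nabla|}f\|_{L^q_tL^r_x}\lesssim2^{j\nu}\|f\|_{L^2},\qquad \nu=\frac d2-\frac dr-\frac1q.
$$
By \eqref{super}, the pairs $(\infty,\infty)$, $(p-1,\infty)$ and $(p,2p)$ satisfy this condition with $1<\nu\leq d/2$. We can thus sum over $j\in\mathbb Z$. Let $X$ be the sum of the three norms above and of $\|\partial u\|_{L^\infty_tH^d_x}$, on a finite time interval. By \eqref{moser}, $X\lesssim\|H\|_{L^1H^d}+X^p$, and a continuity argument concludes.
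\end{proof}

\subsection{Pointwise estimates in three dimensions}

\begin{lem}\label{john}
Let $d=3$, $t\geq0$ and $r=|x|$.
\begin{enumerate}
\item[1)] If $F$ is supported in $\{r\leq t+R\}$, then
$$
|\Box^{-1}F(t,x)|\leq\frac{C_R}{\jt}\int_0^t\langle\tau\rangle^2\|F(\tau)\|_{L^\infty}\,d\tau.
$$
\item[2)] If $|F|\leq r^{-1}m(t)\mathbf 1_{\{|t-r|\leq\lambda\}}$, then
$$
|\Box^{-1}F(t,x)|\leq\frac{C\lambda}{\jt}\Big(\|m\|_{L^1}+\sup_\tau\langle\tau\rangle m(\tau)\Big).
$$
\end{enumerate}
\end{lem}

\begin{proof}
By Kirchhoff's formula, $\Box^{-1}F(t,x)$ is the integral in $\tau$ of $t-\tau$ times the mean of $F(\tau)$ on the sphere $|y-x|=t-\tau$. The ball of radius $\tau+R$ contains a fraction at most $\min\{1,C(\tau+R)^2(t-\tau)^{-2}\}$ of this sphere. This gives 1).

The kernel is positive, so for 2) we may take $F$ radial. Then
$$
\Box^{-1}F(t,r)=\frac1{2r}\int_0^t\int_{|r-t+\tau|}^{r+t-\tau}\varrho F(\tau,\varrho)\,d\varrho\,d\tau.
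$$
The inner integral is at most $2\min(\lambda,r)m(\tau)$. It vanishes unless $\tau$ lies in the interval $J$ with center $t/2$ and length $r+\lambda$. So $|\Box^{-1}F|$ is at most $2\lambda$ times the mean of $m$ on $J$. If $r+\lambda\leq t/2$, this mean is at most $\sup_{\tau\geq t/4}m$. Otherwise it is at most $\min(\sup m,\,2\|m\|_{L^1}/t)$.
\end{proof}

\subsection{Estimates along outgoing cones}
Let $x=r\omega$ with $\omega\in\Sp=\Sp^{d-1}$, and let $\sigma=t-r$. In the region $\sigma<0$ we use the coordinates $(\sigma,t,\omega)$, so $r=t-\sigma$. We denote by $L$ the derivative in $t$ at fixed $(\sigma,\omega)$, which is $\partial_t+\partial_r$ in the original variables. With
$$
w=r^{\frac{d-1}2}u,\qquad b=\tfrac12(d-1)(p-1)>2,
$$
the equation $\Box u+u^p=h$ becomes
\begin{equation}\label{weq}
\cL w+r^{-b}w^p=r^{\frac{d-1}2}h,
\end{equation}
where
$$
\cL=2\partial_\sigma L+P,\qquad P=L^2+r^{-2}\Big(\tfrac{(d-1)(d-3)}4-\Delta_\omega\Big).
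$$
The variable $\sigma$ will range over a compact interval $I\subset(-\infty,0)$, so that $r$ is comparable to $\jt$. Constants may depend on $I$.

Let $0<T\leq\infty$, $N\geq0$ and $l_j=d+2(N-j)$. For functions of $(t,\omega)\in[0,T]\times\Sp$ we set
\begin{gather*}
|g|_N=\sum_{j\leq N}\sup_t\|L^jg\|_{H^{l_j}(\Sp)},\qquad
[g]_N^2=\sum_{j\leq N}\int_0^T\jt^2\|L^jg\|^2_{H^{l_j}(\Sp)}\,dt,\\
\|g\|_N=\sum_{j\leq N}\|L^jg(0)\|_{H^{l_j}(\Sp)}+[Lg]_N.
\end{gather*}
We take $T=\infty$, except in a priori estimates. The following inequalities hold uniformly in $T$:
\begin{gather}
\sup|g|\lesssim|g|_N\lesssim\|g\|_N,\qquad |fg|_N\lesssim|f|_N|g|_N,\qquad [Pg]_N\lesssim\|g\|_{N+1},\label{alg}\\
[cg]_N\lesssim|g|_N\quad\text{if } c=c(t) \text{ and } |L^jc|\leq\jt^{-2}\text{ for }j\leq N,\label{coef}\\
|g^p|_0\lesssim\sup|g|^{p-1}\,|g|_0,\qquad |g^p|_N\lesssim|g|_{N-1}^{p-1}|g|_N\quad(N\geq1).\label{tame}
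\end{gather}
They follow from the Cauchy--Schwarz inequality in $t$, the Leibniz rule and the Moser inequalities on $\Sp$. For the last one, note that when $j\geq1$ all factors but one in each term of $L^j(g^p)$ carry at most $j-1$ derivatives. We write $L^{-1}=\int_0^t$. For $T=\infty$, the Sobolev inequality in $t$ gives $\|L^{-1}g\|_N\lesssim[g]_N$. Finally, the contribution of the initial surface is measured by
$$
B_N(w)(\sigma)=\sum_{j\leq N+1}\|L^jw(\sigma,0,\cdot)\|_{H^{l_0+1}(\Sp)}.
$$

\begin{lem}\label{cone}
If $[\sigma_0,\sigma]\subset I$ and $w$ is smooth on $[\sigma_0,\sigma]\times[0,T]\times\Sp$, then
$$
\|w(\sigma)\|_N\leq C\Big(\|w(\sigma_0)\|_N+\sup_{[\sigma_0,\sigma]}B_N(w)+\int_{\sigma_0}^\sigma[\cL w]_N\,d\sigma'\Big),
$$
with $C$ independent of $T$.
\end{lem}

\begin{proof}
We may assume $T<\infty$. Let $f_j=(1-\Delta_\omega)^{l_j/2}L^jw$ and
$$
G_j=2\partial_\sigma Lf_j+L^2f_j-r^{-2}\Delta_\omega f_j.
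$$
The commutator $[L^j,r^{-2}]\Delta_\omega w$ involves only $\Delta_\omega L^iw$ with $i<j$, and $l_i\geq l_j+2$. Hence $\|rG_j\|_{L^2(dtd\omega)}\lesssim[\cL w]_N+|w|_N$. Multiply $G_j$ by $r^2Lf_j$ and integrate. Since $\partial_\sigma r=-1$ and $Lr=1$, we get
\begin{multline*}
\frac d{d\sigma}\iint r^2|Lf_j|^2+\iint r|Lf_j|^2\\
+\frac12\Big[\int_\Sp r^2|Lf_j|^2+|\nabla_\omega f_j|^2\Big]_{t=0}^{t=T}=\iint r^2G_j\,Lf_j.
\end{multline*}
The sum $\mathcal E=\sum_j\iint r^2|Lf_j|^2$ is comparable to $[Lw]_N^2$, and therefore
$$
\mathcal E'\lesssim B_N(w)^2+\mathcal E+\mathcal E^{1/2}[\cL w]_N.
$$
Gronwall's lemma concludes.
\end{proof}

\begin{lem}\label{trace}
Let $I=[\sigma_0,\sigma_1]$.
\begin{enumerate}
\item[1)] Let $w$ be a bounded smooth solution of \eqref{weq} for $\sigma\in I$, $t\geq0$, with $h$ smooth and compactly supported. If $\|w(\sigma_0)\|_N<\infty$ for all $N$, then $\sup_I\|w\|_N<\infty$ for all $N$.
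\item[2)] If $u$ is admissible, then $\sup_I\|w\|_N<\infty$ for all $N$, for any choice of the origin of $\R^d$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim follows by induction on $N$ from Lemma \ref{cone}, \eqref{coef}, \eqref{tame} and Gronwall's lemma.

For the second, choose $R$ such that $u=0$ for $r\geq t+R$. By 1), started at $\sigma=-R$, it is enough to show that $w$ is bounded for $\sigma\leq\sigma_1$. Let $\Sigma_t=\{r\geq t-\sigma_1\}$, and let $\Gamma$ run over the products of at most $d$ rotation fields. The support of $u(t)$ in $\Sigma_t$ has radial width at most $R$. The Moser inequality on spheres and the Poincar\'e inequality in $r$ thus give
$$
\sum_\Gamma\|\Gamma(u^p)\|_{L^2(\Sigma_t)}\lesssim\|u(t)\|_{L^\infty}^{p-1}\sum_\Gamma\|\partial\Gamma u\|_{L^2(\Sigma_t)}.
$$
As $u\in L^{p-1}_tL^\infty_x$, the energy inequality in the exterior region shows that the last sum is bounded in $t$. It controls $r^{(d-1)/2}|u|$ on $\Sigma_t$, by integration in $r$ and the Sobolev inequality on $\Sp$.
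\end{proof}

\subsection{Three lemmas on thin layers}
Fix $\tau_0>0$ and put $a(t)=(t+\tau_0)^{-b}$. The operator $g\mapsto L^{-1}(ag)$ is bounded for each norm $\|\cdot\|_N$. We define
$$
S_\mu=\exp(-\mu L^{-1}a),\qquad\mu\geq0.
$$
The function $v=S_\mu g$ solves $\partial_\mu Lv+av=0$. If $g$ vanishes for $t\leq t_*$, so does $v$. This equation describes the crossing of a layer of total mass $\mu$. The next lemma says that a heavy layer lets almost nothing through.

\begin{lem}\label{sweep}
Let $g$ vanish near $t=0$ and satisfy $\|g\|_N<\infty$ for all $N$. Then, for all $N$,
$$
\sup_{\mu\geq0}\|S_\mu g\|_N\lesssim\|g\|_N,\qquad\lim_{\mu\to\infty}\|S_\mu g\|_N=0.
$$
\end{lem}

\begin{proof}
Let $X=a^{-1}L$, $v=S_\mu g$ and $v_j=X^jv$. Applying $X^j$ to $\partial_\mu Xv+v=0$ gives $\partial_\mu Lv_j+av_j=0$. Put $m_j=(t+\tau_0)^2a^{2j}$. Since $b>2$, the function $m_ja$ is decreasing. With norms taken in $H^{l_j}(\Sp)$, and for any finite $T$,
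$$
\frac d{d\mu}\int_0^Tm_j\|Lv_j\|^2dt=-(m_ja\|v_j\|^2)(T)+\int_0^TL(m_ja)\|v_j\|^2dt\leq0.
$$
Now $a^jLX^j$ equals $L^{j+1}$ plus a combination of $L,\dots,L^j$ with bounded coefficients. Hence $\sum_{j\leq N}\int m_j\|Lv_j\|^2dt$ is comparable to $\|v\|_N^2$. This proves the uniform bound.

For the limit, the uniform bound lets us replace $Lg$ by a smooth truncation. So we assume that $Lg$ has compact support. Use the variable $y=\int_0^ta$, which ranges over a bounded interval $[0,y_\infty)$. Then $X=\partial_y$ and $S_\mu=\exp(-\mu\partial_y^{-1})$. As $g$ is constant near $y_\infty$, it extends to a smooth function with compact support in $y\in(0,\infty)$. The extension does not affect $S_\mu g$ for $y<y_\infty$. On the Laplace side, $S_\mu$ is multiplication by $e^{-\mu/z}$. For $z=1+i\tau$ we have
$$
|e^{-\mu/z}|=e^{-\mu/(1+\tau^2)}.
$$
By Plancherel's theorem and dominated convergence, $e^{-y}\partial_y^{j+1}v\to0$ in $L^2_yH^{l_j}(\Sp)$. Finally,
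$$
\int_0^\infty m_j\|Lv_j\|^2dt=\int_0^{y_\infty}m_ja\,\|\partial_y^{j+1}v\|^2dy,
$$
and $m_ja$ is bounded.
\end{proof}

\begin{lem}\label{layer}
Let $g$ be as in Lemma \ref{sweep}, and fix $N$ and $\Lambda$. There are $C$ and $\eps_0$, independent of $T$, with the following property. Let $0<\eta\leq\eps\leq\eps_0$, $[\sigma_1,\sigma_1+\eta]\subset I$ and $\xi=(\sigma-\sigma_1)/\eta$. Let $q:[0,1]\to[0,\Lambda]$ be smooth. Suppose that $v$ is smooth for $0\leq\xi\leq1$, $0\leq t\leq T$, and that
\begin{gather*}
\|v(\sigma_1)-g\|_N+\sup B_N(v)\leq\Lambda\eps,\\
[\eta\cL v+2q(\xi)av]_N\leq\Lambda\eps(1+\|v\|_N)^p.
\end{gather*}
Then $\|v(\sigma)-S_{\mu(\xi)}g\|_N\leq C\eps$, where $\mu(\xi)=\int_0^\xi q$.
\end{lem}

\begin{proof}
The function $v^0=S_{\mu(\xi)}g$ vanishes near $t=0$ and is bounded in $\|\cdot\|_{N+1}$. It satisfies $\eta\cL v^0+2qav^0=\eta Pv^0$. Let $e=v-v^0$. As long as $\|e\|_N\leq1$, we get $\eta[\cL e]_N\lesssim\eps+\|e\|_N$ from \eqref{alg} and \eqref{coef}. Lemma \ref{cone} gives
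$$
\|e(\sigma)\|_N\lesssim\eps+\frac1\eta\int_{\sigma_1}^\sigma\|e\|_N\,d\sigma'.
$$
The interval has length at most $\eta$, so Gronwall's lemma and continuity in $\sigma$ conclude.
\end{proof}

\begin{lem}\label{inside}
Given $\rho>0$, there are $C$ and $\delta_0$ with the following property. Let $\sigma_2\in[-\rho,-3\rho/4]$. Consider a Cauchy problem as in Section \ref{cauchy}, which reduces to \eqref{wave} for $\sigma\geq\sigma_2$ and whose data vanish for $r\leq-\sigma_2$. Suppose that its solution $u$ exists for $\sigma\leq\sigma_2$, and that $\|w(\sigma_2)\|_d\leq\delta_1\leq\delta_0$.

Then $u$ exists on $[0,\infty)\times\R^d$, and $|w|\leq C\delta_1$ for $\sigma_2\leq\sigma\leq-\rho/2$. On $\{\sigma\geq-\rho/2\}$, the three norms of Lemma \ref{small} are at most $C\delta_1$. If $d=3$, we also have $|u|\leq C\delta_1\jt^{-1}$ there.
\end{lem}

\begin{proof}
On $[\sigma_2,-\rho/4]$ all derivatives of $w$ vanish at $t=0$. Lemma \ref{cone} and a continuity argument give existence there, with $\|w\|_d\lesssim\delta_1$. Differentiating $2L\partial_\sigma w=-Pw-r^{-b}w^p$ in $\sigma$, we obtain by induction
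\begin{equation}\label{transv}
\|\partial_\sigma^kw\|_{d-k}\lesssim\delta_1,\qquad 0\leq k\leq d.
\end{equation}

Let $\zeta(\sigma)$ be smooth, equal to $0$ for $\sigma\leq-2\rho/3$ and to $1$ for $\sigma\geq-\rho/2$. Then $\zeta u$ has zero data and solves $\Box(\zeta u)+(\zeta u)^p=H$ for $\sigma\leq-\rho/4$, where
$$
H=r^{-\frac{d-1}2}\big(2\zeta'Lw+(\zeta^p-\zeta)r^{-b}w^p\big).
$$
We extend $H$ by zero. At fixed $t$ we have $\partial_r=-\partial_\sigma$. So \eqref{transv} bounds $\jt\|H(t)\|_{H^d}$ in $L^2_t$, and $\|H\|_{L^1H^d}\lesssim\delta_1$. Let $\hat u$ be the global solution given by Lemma \ref{small}. By uniqueness, $\hat u=\zeta u$ for $\sigma\leq-\rho/4$. Thus $\hat u$ extends $u$ to $\{\sigma\geq-\rho/2\}$.

Let $d=3$ and $m(t)=\sup_{\sigma,\omega}r|H|$. By \eqref{transv} and the Sobolev inequality, $\jt m$ is $O(\delta_1)$ in $L^2_t\cap L^\infty_t$. Part 2) of Lemma \ref{john} gives $|\Box^{-1}H|\lesssim\delta_1\jt^{-1}$. Since $\hat u=\Box^{-1}H-\Box^{-1}\hat u^p$, part 1) and a continuity argument give the same bound for $\hat u$.
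\end{proof}

\section{Forward solutions}

We start from an admissible function with the right data, and we remove its force one cone at a time.

\subsection{Removing the force in a cone}

\begin{prop}\label{key}
Let $u$ be admissible, with data $(u_0,u_1)$ and force $h$. Let $y\in\R^d$, $0<\rho\leq1$, $s<s_p$ and $\delta>0$. There is an admissible $\tilde u$, with force $\tilde h$, such that:
\begin{itemize}
\item[a)] $\tilde u=u$ for $|x-y|\geq t+\rho$, and $\supp\tilde h\subset\supp h$;
\item[b)] $\tilde h=0$ and $|\tilde u|\leq\delta$ for $|x-y|\leq t+\rho/2$;
\item[c)] $\tilde u[0]=(\gamma u_0,\gamma u_1-\gamma'u_0)+\psi$. Here $\gamma$ is a smooth nondecreasing function of $|x-y|$, equal to $0$ below $\rho/2$ and to $1$ above $\rho$, while $\psi\in\cD$ is supported in $B(y,\rho)$ and $\|\psi\|_{\cH^s}\leq\delta$.
\end{itemize}
\end{prop}

\begin{proof}
Take $y=0$ and $I=[-\rho,-\rho/4]$. By Lemma \ref{trace}, all the norms $\|w(-\rho)\|_N$ are finite.

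\medskip
\noindent$\bullet$ {\it Construction of $\gamma$.}
Let $0<\kappa\leq\rho/8$ and $\sigma_1=-\rho+\kappa$. Take $\gamma:\R\to[0,1]$ smooth and nondecreasing, equal to $0$ below $\rho-\kappa/2$ and to $1$ above $\rho$. Consider the solution with data $(\gamma u_0,\gamma u_1-\gamma'u_0)$ and force $\tilde h=\gamma(r-t)h$, and let $\tilde w$ be the corresponding unknown in \eqref{weq}. It equals $w$ for $\sigma\leq-\rho$. The term $-\gamma'u_0$ is chosen so that
$$
\tilde w=\gamma w,\qquad L\tilde w=\gamma Lw\qquad\text{at }t=0.
$$
Hence $B_0(\tilde w)$ and $[r^{(d-1)/2}\tilde h]_0$ are bounded independently of $\kappa$. Lemma \ref{cone} gives, with $C_0$ independent of $\kappa$ and $T$,
$$
\|\tilde w(\sigma)\|_0\leq C_0+C_0\kappa\sup_{[-\rho,\sigma]}\|\tilde w\|_0^p,\qquad-\rho\leq\sigma\leq\sigma_1.
$$
We fix $\kappa$ so small that this forces $\|\tilde w\|_0\leq2C_0$. The solution then exists for $\sigma\leq\sigma_1$. By Lemma \ref{trace}, the trace $g=\tilde w(\sigma_1)$ has all its norms finite. By the finite speed of propagation, $g=0$ for $t\leq\kappa/4$.

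\medskip
\noindent$\bullet$ {\it Choice of the parameters.}
We use $S_\mu$ with $\tau_0=-\sigma_1$. Let $\delta_1\leq\delta_0$ satisfy $C\delta_1\leq\delta$, with the constants of Lemma \ref{inside}. By Lemma \ref{sweep}, there is $\mu_0$ such that $\|S_\mu g\|_d\leq\delta_1/2$ for $\mu\geq\mu_0$. Fix $\chi\in C_c^\infty((0,1))$ so large that
\begin{equation}\label{heavy}
\lim_{\eps\to0}\ \frac p2\int_0^1\big(\chi(\xi)\cos(\xi/\eps)\big)^{p-1}d\xi>\mu_0.
\end{equation}
This is possible because $p-1$ is even. Fix an integer $n$ with $n(p-1)(s_p-s)>1$. For small $\eps>0$, put
$$
A=\eps^{-n},\qquad\eta=A^{1-p},\qquad\xi=\frac{\sigma-\sigma_1}\eta.
$$
An integer $M>n$ will be fixed below. Constants may depend on everything except $\eps$ and $T$.

\medskip
\noindent$\bullet$ {\it Construction of the oscillating wave.}
Consider smooth profiles $Z(\xi,\theta,t)$, supported in $\{\xi\in\supp\chi\}$, such that $Z(\xi,\theta+\pi,t)=-Z(\xi,\theta,t)$. Since $p$ is odd, this class is preserved by
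$$
\mathcal F(Z)=2\partial_\xi LZ+r^{-b}Z^p+\eta PZ,\qquad r=t-\sigma_1-\eta\xi.
$$
Such profiles have mean zero in $\theta$. The mean zero primitive $\partial_\theta^{-1}$ preserves the class as well. Define
$$
Z_0=\chi(\xi)\cos\theta,\qquad Z_{m+1}=Z_0-\frac\eps2\,\partial_\theta^{-1}L^{-1}\mathcal F(Z_m).
$$
By \eqref{alg} and \eqref{coef}, $L^{-1}\mathcal F$ is bounded and Lipschitz on bounded sets for the family of seminorms $\sup_{\xi,\theta}\|\partial_\xi^i\partial_\theta^kZ\|_N$, uniformly in $\eta$, with a loss of one in $i$ and in $N$. By induction, $Z_{m+1}-Z_m=O(\eps^{m+1})$ in each of these seminorms. Therefore
$$
\mathcal R:=\frac2\eps\,\partial_\theta LZ_M+\mathcal F(Z_M)=\mathcal F(Z_M)-\mathcal F(Z_{M-1})
$$
is $O(\eps^M)$ in every norm $[\cdot]_N$, together with its derivatives in $\xi$ and $\theta$. From now on all profiles are evaluated at $\theta=\xi/\eps$. The function $W=AZ_M$ satisfies
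$$
\cL W+r^{-b}W^p=A^p\mathcal R.
$$
Let $\psi\in\cD$ be the Cauchy data of $r^{-(d-1)/2}W$, and add $\psi$ to the data of the first step. This does not change the solution for $\sigma\leq\sigma_1$. We call the new solution $\tilde u$, and keep the notation $\tilde w$.

\medskip
\noindent$\bullet$ {\it The solution in the layer.}
For $0\leq\xi\leq1$ the force vanishes, and $v=\tilde w-W$ satisfies $v(\sigma_1)=g$ and
\begin{align*}
\eta\cL v+pZ_0^{p-1}av={}&-A\mathcal R-p\big(r^{-b}Z_M^{p-1}-aZ_0^{p-1}\big)v\\
&-r^{-b}\sum_{k=2}^p\binom pkA^{1-k}Z_M^{p-k}v^k.
\end{align*}
We have $|Z_M-Z_0|_d\lesssim\eps$, and $r^{-b}-a=O(\eta\jt^{-b})$ with all its $t$ derivatives. Also $A^{-1}\leq\eps$ and $M>n$. So the right-hand side is $O(\eps(1+\|v\|_d)^p)$ in $[\cdot]_d$.

It remains to bound $B_d(v)$. At $t=0$ we have $v=Lv=0$. The equation expresses $L^2v$ through $\partial_\sigma Lv$, $\Delta_\omega v$, terms containing a factor $v$, and $A^p\mathcal R$. Each $\sigma$ derivative of $W$ or $\mathcal R$ costs a factor $(\eps\eta)^{-1}$, which is a fixed power of $\eps$. By induction on $j$, the functions $\partial_\sigma^kL^jv|_{t=0}$ are independent of $\omega$ and are $O(\eps^{M-C_{j,k}})$ for large $M$, where $C_{j,k}$ does not depend on $M$. We fix $M$ so that $B_d(v)\lesssim\eps$.

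Lemma \ref{layer} now applies with $N=d$ and $q=\frac p2Z_0^{p-1}$. For small $\eps$, the solution exists up to $\sigma_2=\sigma_1+\eta\leq-3\rho/4$, and $\tilde w$ is bounded in the layer. Since $W=0$ at $\xi=1$, \eqref{heavy} gives
$$
\|\tilde w(\sigma_2)\|_d\leq\|S_{\mu(1)}g\|_d+C\eps\leq\delta_1.
$$
By Lemma \ref{inside}, $\tilde u$ is forward global and satisfies a) and b). In the region $-\rho\leq\sigma\leq-\rho/2$ the function $\tilde w$ is bounded. So the contribution of this region to $\|\tilde u(t)\|_{L^\infty}^{p-1}+\|\tilde u(t)\|_{L^{2p}}^p$ is $O(\jt^{-b})$, which is integrable. Hence $\tilde u$ is admissible.

\medskip
\noindent$\bullet$ {\it Size of $\psi$.}
At $t=0$ we have $W=A\chi(\xi)\cos(\xi/\eps)$ and $LW=O(A\eps)$, on a shell of thickness $\eta$. Since $\partial_t=L-\partial_r$ and $A\eta^{1/2}\leq1$,
$$
\|\psi\|_{\cH^s}\lesssim\|W|_{t=0}\|_{H^s(\R^d)}+\eps.
$$
If $p\geq5$, we may assume from the start that $s\geq0$. Interpolation between $L^2$ and $H^1$ gives
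$$
\|W|_{t=0}\|_{H^s}\lesssim A\eta^{1/2}(\eps\eta)^{-s}=\eps^{\,n(p-1)(s_p-s)-s}\longrightarrow0.
$$
If $p=3$, then $s<0$. The functions $W|_{t=0}$ are bounded in $L^2$ and supported in shrinking shells. They tend to zero weakly in $L^2$, hence strongly in $H^s$. In both cases c) holds for small $\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{proofT1}
That 2) implies 1) is clear. Assume 1).

\medskip
\noindent$\bullet$ {\it A first admissible function.}
The given solution is defined on $D^+(K')$ for some compact neighborhood $K'$ of $K$. There it agrees, for small $t$, with the local solution with data $\phi$. We thus have a smooth solution in a neighborhood of $D^+(K)\cup(\{0\}\times\R^d)$. Multiply it by a cut-off function with compact support in this neighborhood, equal to $1$ near $D^+(K)\cup(\{0\}\times\supp\phi)$. We obtain a compactly supported admissible function $u^0$ with $u^0[0]=\phi$. The support of its force $h^0$ meets neither $D^+(K)$ nor $\{t=0\}$.

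If $(t,x)\in\supp h^0$, then $t>0$ and the open ball $B(x,t)$ contains a point outside $K$. By compactness, there are distinct points $y_1,\dots,y_J\notin K$ such that
\begin{equation}\label{cover}
\supp h^0\subset\bigcup_{j=1}^J\{|x-y_j|<t\}.
\end{equation}

\medskip
\noindent$\bullet$ {\it Iteration.}
Take $\rho\leq\min(1,\delta/J)$ so small that the balls $\overline B(y_j,\rho)$ are disjoint from each other and from $K$. For $j=1,\dots,J$, let $u^j$ be obtained from $u^{j-1}$ by Proposition \ref{key}, with center $y_j$ and with $\delta/(2J)$ in place of $\delta$. At step $j$ the support of the force does not grow, and it leaves the $j$-th cone. By \eqref{cover}, $u=u^J$ has no force. It is a forward regular solution, and its data equal $\phi$ outside the balls.

\medskip
\noindent$\bullet$ {\it Size of the perturbation.}
Let $\nu=\max(s,0)<1/2$. The indicator function of the unit ball is in $H^\nu$, and the surface measure of the unit sphere is in $\dot H^{\nu-1}$. For the probability measure $\gamma'(\varrho)d\varrho$ on $[\rho/2,\rho]$, the function $1-\gamma$ is an average of indicator functions of balls, and $\gamma'$ is an average of surface measures. By scaling,
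$$
\|1-\gamma\|_{H^\nu}+\|\gamma'\|_{H^{\nu-1}}\lesssim\rho^{\frac d2-\nu}\leq\rho,
$$
with a constant independent of $\gamma$. Before step $j$ the data equal $\phi$ near $\overline B(y_j,\rho)$. Hence $\|u[0]-\phi\|_{\cH^s}\leq C_\phi J\rho+\delta/2$. Since $J$ was fixed before $\rho$, this is at most $\delta$ for small $\rho$. \qed

\subsection{Proof of Theorem \ref{T2}}
Run the previous construction with $K=\emptyset$ and $\delta=1/k$. Add enough points $y_j$ for the cones in \eqref{cover} to cover also
$$
Q_k=\{1/k\leq t\leq k,\ |x|\leq k\}.
$$
Consider a point of $Q_k$ lying in none of the shells $\{t+\rho/2<|x-y_j|<t+\rho\}$. Let $j$ be the last index for which $|x-y_j|<t+\rho$. Then $|u^j|\leq1/k$ at this point by b), and the later steps do not change the value by a). For small $\rho$, the shells cover a subset of $Q_k$ of measure at most $1/k$. This gives the sequence $u_k$. If $\phi\neq0$, the local solution with data $\phi$ is nonzero on an open set with arbitrarily small times, and the discontinuity follows. \qed

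\section{Entire solutions in three dimensions}

In this section $d=3$ and $p\geq7$, so $b=p-1$. All estimates are written for $t\geq0$. Negative times are treated in the same way.

\subsection{A random free wave}
Fix an even function $\Psi\in C_c^\infty((-1,1))$ with $\|\Psi\|_{L^2}=1$. For $0<\lambda\leq1$, consider the smooth free waves
$$
U(t,x)=\frac{\Psi(r-t)-\Psi(r+t)}r,\qquad U_\lambda(t,x)=U\Big(\frac t\lambda,\frac x\lambda\Big).
$$
They are odd in $t$, and
\begin{equation}\label{Ubound}
|U_\lambda|+\lambda|\partial U_\lambda|\lesssim\frac\lambda r\,\mathbf 1_{\{|t-r|\leq\lambda\}}.
\end{equation}
Given $\vartheta\in C_c^\infty(\R^3)$ and a white noise $dB$ on $\R^3$, set
$$
W(t,x)=\lambda^{-3/2}\int\vartheta(y)\,U_\lambda(t,x-y)\,dB(y).
$$
This is a centered Gaussian field. Almost surely it is a free wave with $W(0)=0$ and with data in $\cD$, supported within distance $\lambda$ of $\supp\vartheta$. By scaling,
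\begin{equation}\label{Wdata}
\E\|\partial_tW(0)\|_{\dot H^{-1}}^2=C\|\vartheta\|_{L^2}^2,
\end{equation}
with $C$ independent of $\lambda$ and $\vartheta$. In the rest of this subsection, constants depend on $\vartheta$ but not on $\lambda$. By \eqref{Ubound} and polar coordinates,
\begin{equation}\label{Wvar}
\E W^2+\lambda^2\E|\partial W|^2\lesssim\jt^{-2}.
\end{equation}
For $t>\lambda$ we have $\E W^2=\iint\vartheta(x-(t+\lambda\tau)\omega)^2\Psi(\tau)^2\,d\tau\,d\omega$. So for each $t>0$, uniformly in $x$,
\begin{equation}\label{Theta}
\E W^2\longrightarrow\Theta(t,x):=\int_{\Sp^2}\vartheta(x-t\omega)^2d\omega\qquad(\lambda\to0).
\end{equation}
The function $\Theta$ is smooth and even in $t$, and $\Theta+|\partial\Theta|\lesssim\jt^{-2}$.

\begin{lem}\label{fluct}
Let $k\geq1$, and let $\varphi$ be a deterministic $C^1$ function with $|\varphi|+|\partial\varphi|\lesssim\jt^{k-4}$. Then
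$$
Y=\Box^{-1}\big((W^k-\E W^k)\varphi\big)
$$
satisfies $\sup\jt^{3/4}|Y|\to0$ in probability as $\lambda\to0$.
\end{lem}

\begin{proof}
By Wick's formula and \eqref{Wvar}, for $z_i=(t_i,x_i)$,
\begin{multline*}
|\operatorname{Cov}(W(z_1)^k,W(z_2)^k)|\lesssim(\langle t_1\rangle\langle t_2\rangle)^{1-k}\\
\times\lambda^{-3}\int\vartheta(y)^2|U_\lambda(t_1,x_1-y)U_\lambda(t_2,x_2-y)|\,dy.
\end{multline*}
The kernel of $\Box^{-1}$ is positive. Using \eqref{Ubound} and part 2) of Lemma \ref{john}, we get
$$
\E Y^2\lesssim\lambda^{-3}\int\vartheta(y)^2\Big(\Box^{-1}\big(\jt^{-3}|U_\lambda(t,x-y)|\big)\Big)^2dy\lesssim\lambda\jt^{-2}.
$$
All moments of Gaussian polynomials of bounded degree are comparable \cite[Theorem 5.10]{Ja}. Thus $(\E|Y|^{20})^{1/20}\lesssim\lambda^{1/2}\jt^{-1}$.

The source vanishes at $t=0$, so $\partial$ commutes with $\Box^{-1}$. Minkowski's inequality, \eqref{Wvar} and part 1) of Lemma \ref{john} give $(\E|\partial Y|^{20})^{1/20}\lesssim\lambda^{-1}\jt^{-1}$.

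The function $\tilde Y=\jt^{3/4}Y$ is supported in a fixed cone $\{r\leq t+R\}$, on which $\jt^{-5}$ is integrable. Hence $\E\|\tilde Y\|_{L^{20}}^{20}\lesssim\lambda^{10}$ and $\E\|\tilde Y\|_{W^{1,20}}^{20}\lesssim\lambda^{-20}$. The Gagliardo--Nirenberg inequality in the half-space $\{t\geq0\}\subset\R^4$,
$$
\|\tilde Y\|_{L^\infty}\lesssim\|\tilde Y\|_{L^{20}}^{4/5}\|\tilde Y\|_{W^{1,20}}^{1/5},
$$
now yields $\E\|\tilde Y\|_{L^\infty}\lesssim\lambda^{1/5}$.
\end{proof}

\subsection{Removing the force in a double cone}
Let $\mathcal G$ be the set of $u\in C^\infty(\R\times\R^3)$ such that $u[0]\in\cD$, $\jt u$ is bounded, and the force $h=\Box u+u^p$ has compact support disjoint from $\{t=0\}$. Such a function is supported in some set $\{r\leq|t|+R\}$. It is therefore admissible in both time directions.

\begin{prop}\label{key2}
Let $u\in\mathcal G$ have force $h$, and let $y\in\R^3$ and $\delta>0$. There is $\tilde u\in\mathcal G$ whose force is supported in $\supp h\cap\{|x-y|>|t|-\delta\}$, and such that $\tilde u[0]-u[0]$ is supported in $B(y,\delta)$ and has norm at most $\delta$ in $L^2\times H^{-1}$.
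\end{prop}

\begin{proof}
Take $y=0$.

\medskip
\noindent$\bullet$ {\it Making a hole in the data.}
Let $\chi\in C_c^\infty(B(0,2))$ equal $1$ on $B(0,1)$, and let $\ell$ be the free wave with data $\chi(x/\rho)u[0]$. Kirchhoff's formula gives $|\ell|\lesssim\rho/(\rho+t)$. Write the solution with data $u[0]-\ell[0]$ and force $h$ as $u-\ell+e$. As long as $|e|\leq\jt^{-1}$, Lemma \ref{john} gives
$$
\jt\|e(t)\|_{L^\infty}\lesssim\int_0^t\langle\tau\rangle^{3-p}\Big(\frac\rho{\rho+\tau}+\|e(\tau)\|_{L^\infty}\Big)d\tau.
$$
By Gronwall's lemma, this solution is global and belongs to $\mathcal G$ for small $\rho$. We fix $\rho\leq\delta/2$ so small that also $\|\ell[0]\|_{L^2\times H^{-1}}\leq\delta/2$ and $h=0$ for $|t|\leq\rho$. We rename this solution $u$. It vanishes for $r+|t|\leq\rho$.

\medskip
\noindent$\bullet$ {\it The averaged equation.}
If $G$ is a centered Gaussian variable of variance $\Theta$, the mean of $(v+G)^p$ is
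$$
f_\Theta(v)=\sum_{j=0}^{(p-1)/2}\binom p{2j}(2j-1)!!\,\Theta^jv^{p-2j}.
$$
Its linear term is $p!!\,\Theta^{(p-1)/2}v$. Let $\vartheta_1\in C_c^\infty(B(0,1/2))$ be radial. For large $A$, put
$$
\eta=A^{1-p},\qquad\vartheta(x)=\frac A\eta\,\vartheta_1\Big(\frac x\eta\Big),\qquad\xi=\frac{|t|-r}\eta+\frac12.
$$
The function $\Theta$ in \eqref{Theta} is supported in $\{0\leq\xi\leq1\}$. For $t\geq\eta$ it equals
$$
\Theta=\frac{A^2Q(\xi)}{rt},\qquad Q(\xi)=2\pi\int_{|\xi-1/2|}^\infty\vartheta_1(\varrho)^2\varrho\,d\varrho.
$$
Let $\beta$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and put $\tilde h=\beta(\xi)h$. We claim that, for suitable $\vartheta_1$ and all large $A$, the problem
\begin{equation}\label{avg}
\Box v+f_\Theta(v)=\tilde h,\qquad v[0]=u[0],
\end{equation}
has a smooth solution on $\R\times\R^3$ with $|v|+|\partial v|\lesssim\jt^{-1}$.

Let $t_0=\rho/4$. For $|t|\leq t_0$, the function $u$ vanishes on $\{\xi\geq0\}$, so $v=u$ there. Also $v=u$ for $\xi\leq0$. We now apply Section 3 with $t_0$ as the initial time. The layer $\{0\leq\xi\leq1\}$ becomes $\{|\sigma+t_0|\leq\eta/2\}$. We use $S_\mu$ with $\tau_0=t_0$, which means $a=t^{-b}$ in the original time.

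Let $g$ be the trace of $ru$ on the cone $t=r$. It vanishes for $t\leq2t_0$, and all its norms are finite by Lemma \ref{trace}. By the same lemma and \eqref{weq}, $\partial_\sigma(ru)$ is bounded in $\|\cdot\|_3$ near this cone. So the trace of $ru$ on $\{\xi=0\}$ is $g+O(\eta)$ in $\|\cdot\|_3$. In the layer, $w=rv$ has $B_3(w)=0$ and solves
$$
\cL w+r^{-b}\sum_j\binom p{2j}(2j-1)!!\,\Big(A^2Q(\xi)\frac rt\Big)^jw^{p-2j}=r\tilde h.
$$
There $r/t=1+O(\eta)$ with all its $L$ derivatives. After multiplication by $\eta$, the terms with $j<(p-1)/2$ carry a factor at most $A^{-2}$. Thus Lemma \ref{layer} applies with
$$
N=3,\qquad\eps=A^{-2},\qquad2q=p!!\,Q^{(p-1)/2}.
$$
By Lemma \ref{sweep}, we can fix $\vartheta_1$ so large that $\|S_{\mu(1)}g\|_3\leq\delta_0/2$, in both time directions. Here $\delta_0$ is given by Lemma \ref{inside} for the radius $t_0$. For large $A$, Lemmas \ref{layer} and \ref{inside} then give a global solution with $|v|\lesssim\jt^{-1}$. The derivatives $\partial v$ solve a linear wave equation with potential $O(\jt^{1-p})$ and source $O(\jt^{-p})$. Lemma \ref{john} and Gronwall's lemma give $|\partial v|\lesssim\jt^{-1}$, which proves the claim.

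Since $\|\vartheta\|_{L^2}^2=A^{3-p}\|\vartheta_1\|_{L^2}^2$, we can fix $A$ so large that $\eta<\rho$ and that \eqref{Wdata} is at most $\delta^2/16$.

\medskip
\noindent$\bullet$ {\it Construction of $\tilde u$.}
Let $\tilde u$ be the solution of $\Box\tilde u+\tilde u^p=\tilde h$ with data $u[0]+W[0]$. Write $\tilde u=W+v+e$. All these functions are supported in a fixed set $\{r\leq|t|+R\}$, and
\begin{gather*}
e=e_0-\Box^{-1}\big((W+v+e)^p-(W+v)^p\big),\\
e_0=\Box^{-1}\big(f_\Theta(v)-(W+v)^p\big).
\end{gather*}
We have $\E(W+v)^p=f_{\E W^2}(v)$. By \eqref{Wvar}, \eqref{Theta}, Lemma \ref{john} and dominated convergence, $\jt\Box^{-1}(f_\Theta(v)-f_{\E W^2}(v))$ tends to zero uniformly as $\lambda\to0$. The rest of $e_0$ is covered by Lemma \ref{fluct}, with $\varphi=v^{p-k}$ and $1\leq k\leq p$. Hence
\begin{equation}\label{e0}
\sup\jt^{3/4}|e_0|\longrightarrow0\quad\text{in probability}.
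\end{equation}

As long as $|e|\leq\jt^{-3/4}$, we have $|(W+v+e)^p-(W+v)^p|\leq V|e|$, where
$$
V=C_1\big(W^{p-1}+\jt^{-\frac34(p-1)}\mathbf 1_{\{r\leq t+R\}}\big)
$$
and $C_1$ is independent of $\lambda$. Let $\varpi(t)=\jt^{-3/4}e^{\Lambda\arctan t}$. Since $2-\frac34p\leq-2$, Lemma \ref{john} and \eqref{Wvar} give
$$
\Box^{-1}(\varpi\,\E V)\leq\frac C{\jt}\int_0^t\langle\tau\rangle^{-2}e^{\Lambda\arctan\tau}d\tau\leq\frac C\Lambda\,\varpi.
$$
Fix $\Lambda=4C$. Lemma \ref{fluct}, with $k=p-1$ and $\varphi=\varpi$, shows that $\Box^{-1}(\varpi V)\leq\varpi/2$ with probability tending to one. On this event, as long as $|e|\leq\jt^{-3/4}$,
$$
\sup\frac{|e|}\varpi\leq\sup\frac{|e_0|}\varpi+\frac12\sup\frac{|e|}\varpi.
$$
By \eqref{e0} and continuity, with probability tending to one the solution is global in both time directions and $|e|\leq\jt^{-3/4}$. Also $\|W[0]\|_{L^2\times H^{-1}}\leq\delta/2$ with probability at least $3/4$, by Markov's inequality.

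Fix a small $\lambda$, with $\lambda<\eta/2$, and a realization having both properties. Then $|W|\lesssim\jt^{-1}$, because $W$ is a free wave with data in $\cD$. So $|\tilde u|\lesssim\jt^{-3/4}$, and Lemma \ref{john} improves this to $|\tilde u|\lesssim\jt^{-1}$. Thus $\tilde u\in\mathcal G$. Its force $\tilde h$ is supported in $\supp h\cap\{r\geq|t|-\eta/2\}$, and its data have the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
The necessity of the condition is clear. Assume that $\phi$ is regular on $D(K)$. As in Section \ref{proofT1}, we find a compactly supported $u^0\in\mathcal G$ with data $\phi$, and points $y_1,\dots,y_J\notin K$, such that the open double cones $\{|x-y_j|<|t|\}$ cover the support of its force. By compactness, the sets $\{|x-y_j|\leq|t|-\delta'\}$ still cover it for small $\delta'$. Take $\delta'\leq\delta/J$, so small that the balls $\overline B(y_j,\delta')$ are disjoint from $K$.

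Apply Proposition \ref{key2} successively at $y_1,\dots,y_J$, with $\delta'$ in place of $\delta$. The resulting function belongs to $\mathcal G$ and has no force, so it is an entire regular solution. Its data equal $\phi$ outside the balls $B(y_j,\delta')$ and differ from $\phi$ by at most $\delta$ in $L^2\times H^{-1}$. The density statement is the case $K=\emptyset$. \qed

\end{document}
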